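\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemme}{Lemma}

\title[Expected value of random Fibonacci sequences]{A short proof of the
growth rate for the expected value of a random Fibonacci sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g_{n+2}=|\lambda g_{n+1}\pm g_n|$, where the signs are independent and
equal to $+$ with probability $p$. For $\lambda=2\cos(\pi/k)$, Janvresse,
Rittaud and de la Rue showed that the expected value of $g_n$ grows
exponentially exactly when $p>(2-\lambda)/4$, and they computed the growth rate.
We give a short proof of their theorem. The expected value is one coordinate of
the solution of a linear recursion, whose matrix is infinite and nonnegative
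and has an explicit geometric eigenvector. We also treat the case
$\lambda\ge2$, and find the limit of the expected value at the critical
value of~$p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\lambda>0$ and $p\in[0,1]$, and put $q:=1-p$. A
\emph{$(p,\lambda)$-random Fibonacci sequence} starts from two positive numbers
$g_1=a$, $g_2=b$ and continues by
$$g_{n+2}=|\lambda g_{n+1}\pm g_n|\qquad(n\ge1),$$
where the signs are independent, each being $+$ with probability $p$ and $-$
with probability~$q$. Our subject is the expected value $m_n:=\E(g_n)$.

In the classical case $p=1/2$, $\lambda=1$, the almost-sure growth rate was
found by Viswanath~\cite{V}. Makover and McGowan~\cite{MM} gave elementary bounds
for the growth rate of $m_n$, and Rittaud~\cite{R} identified it as the cubic
number $1.20556943\ldots$ In~\cite{JRR}, Janvresse, Rittaud and de la Rue
repaired a step of~\cite{R} and extended the result to unbalanced signs, for
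$\lambda\ge2$ and for $\lambda=\lambda_k:=2\cos(\pi/k)$, $k\ge3$. They studied
almost-sure growth for the same parameters in~\cite{JRRas}.

The difficult case is $\lambda=\lambda_k$. The proof in~\cite{JRR} prunes the
binary tree of all possible sequences, derives a recurrence of order $2k$ for the
averages in the pruned tree, and locates the complex roots of its characteristic
polynomial. It then rebuilds the full tree with a generalized Pascal triangle and
estimates the contribution of each root. For $p>1/k$ it also calls on the
almost-sure growth theorem of~\cite{JRRas}.

The proof given here needs none of these steps. Together with $g_n$, we average
all the terms that \emph{would} follow $g_n,g_{n+1}$ if every later sign were
$-$. These averages satisfy a closed linear recursion $w_{n+1}=Kw_n$, in which
$K$ is a nonnegative matrix with a geometric left eigenvector. The eigenvalue is
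the growth rate, and the critical value of $p$ is the point where the eigenvector
ceases to be summable. The only outside result used for the two theorems below is
the textbook convergence theorem for Markov chains.

\medskip
Several ingredients are due to~\cite{JRR}, and we reprove them in a few lines
each: the monotonicity observed for $\lambda\ge2$, the fact that a sign $+$ is
undone by $k-1$ signs $-$, the boundedness of the sequence with only signs $-$,
and a factorization of the polynomial $P_k$ below. The passage from a nonnegative
matrix to a stochastic one by means of an eigenvector is a standard device, for
which we refer to Vere-Jones~\cite{VJ}. What we add is the recursion
$w_{n+1}=Kw_n$ and its solution.

\section{Results}

The following statements are Theorems 1 and 2 of~\cite{JRR}. They hold for all
initial values $a,b>0$.

\begin{Th}\label{main}
Let $k\ge3$ be an integer, $\lambda=\lambda_k$, $p\in[0,1]$ and
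$p_c:=(2-\lambda)/4$.
\begin{itemize}
\item If $p>p_c$, the polynomial
$$P_k(X):=X^{2k}-\lambda X^{2k-1}-(2p-1)X^{2k-2}-\lambda pq^{k-1}X^{k-1}
-p^2q^{2k-2}$$
has exactly one positive root $\alpha$, and
$$\lim_{n\to\infty}\frac{m_{n+1}}{m_n}
=\alpha\left(1+\frac{pq^{k-1}}{\alpha^k}\right)>1.$$
\item If $p=p_c$, then $m_n=O(n)$.
\item If $p<p_c$, then $m_n=O(1)$.
\end{itemize}
\end{Th}

\begin{Th}\label{large}
If $\lambda\ge2$ and $0<p\le1$, then
$$\lim_{n\to\infty}\frac{m_{n+1}}{m_n}
=\frac{\lambda+\sqrt{\lambda^2+4(2p-1)}}{2}.$$
\end{Th}

In the open questions of~\cite{JRR}, it is suggested that $(m_n)$ is bounded at
$p=p_c$ when the sequence with only signs $-$ decreases exponentially fast. Our
proof confirms this and gives the exact condition.

\begin{Cor}\label{critical}
Let $\lambda=\lambda_k$ and $p=p_c$. Put $\ell_0=a$, $\ell_1=b$ and
$\ell_{s+2}=|\lambda\ell_{s+1}-\ell_s|$. There is a constant $\kappa>0$,
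depending only on $k$, such that
$$\lim_{n\to\infty}m_n=\kappa\Bigl(\ell_0+2\sum_{s\ge1}\ell_s\Bigr)
\in(0,+\infty].$$
In particular, $(m_n)$ is bounded if and only if $\sum_s\ell_s<\infty$.
\end{Cor}

Section~\ref{Sec:large} disposes of Theorem~\ref{large} and is independent of the
rest. Section~\ref{Sec:branch} describes the sequence with only signs $-$, and
Section~\ref{Sec:average} introduces the matrix $K$ and its eigenvector.
Theorem~\ref{main} follows in Section~\ref{Sec:proof}, and
Corollary~\ref{critical} in Section~\ref{Sec:critical}. We end with two questions
in Section~\ref{Sec:open}.

\section{Case $\lambda\ge2$}\label{Sec:large}

\begin{proof}[Proof of Theorem~\ref{large}]
Let $\beta>\beta'$ be the roots of $X^2-\lambda X-(2p-1)$. Then $\beta>1$ and
$|\beta'|=|2p-1|/\beta<1$.

If $g_{n+1}\ge g_n$, then $g_{n+2}\ge2g_{n+1}-g_n\ge g_{n+1}$. This has two
consequences. First, $m_n\ge pb$ for $n\ge2$, as we see by considering the event
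that the first sign is $+$. Second, $g_n>\lambda g_{n+1}$ is only possible if the
sequence has decreased so far, in which case $g_n\le a$. Hence
$$m_{n+2}=\lambda m_{n+1}+(2p-1)m_n+r_n,\qquad
r_n:=2q\,\E\bigl[(g_n-\lambda g_{n+1})^+\bigr]\in[0,2a].$$
The numbers $u_n:=m_{n+1}-\beta'm_n$ satisfy $u_{n+1}=\beta u_n+r_n$, so
$u_n/\beta^n$ is nondecreasing and has a finite limit $c$. If we had $c\le0$, then
$m_{n+1}\le|\beta'|m_n$ for all $n$, contradicting $m_n\ge pb$. So $c>0$. Since
$m_{n+1}=\beta'm_n+u_n$ and $|\beta'|<\beta$, we get
$m_n/\beta^n\to c/(\beta-\beta')>0$.
\end{proof}

\section{Leftmost branch in the case $\lambda=\lambda_k$}\label{Sec:branch}

In the rest of the proofs, $\lambda=2\cos(\pi/k)$ with $k\ge3$. The numbers
$$\sigma_s:=\frac{\sin(s\pi/k)}{\sin(\pi/k)}$$
satisfy $\sigma_{s+2}=\lambda\sigma_{s+1}-\sigma_s$. We have
$\sigma_0=\sigma_k=0$, $\sigma_1=\sigma_{k-1}=1$, $\sigma_2=\lambda$,
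$\sigma_{k+1}=-1$, and $\sigma_s\ge1$ for $1\le s\le k-1$.

For $x,y\ge0$, define $\ell_s=\ell_s(x,y)$ by
$$\ell_0=x,\qquad\ell_1=y,\qquad\ell_{s+2}=|\lambda\ell_{s+1}-\ell_s|.$$
As in~\cite{JRR}, we call this sequence the \emph{leftmost branch} issued from
$(x,y)$. A sign $-$ shifts it by one step:
\begin{equation}\label{minus}
\ell_s(y,|\lambda y-x|)=\ell_{s+1}(x,y).
\end{equation}
The effect of a sign $+$ is almost as simple.

\begin{Lemme}\label{plus}
For $x,y\ge0$,
$$\ell_s(y,\lambda y+x)=
\begin{cases}
\sigma_sx+\sigma_{s+1}y&\text{if }0\le s\le k-1,\\
\ell_{s-k+1}(x,y)&\text{if }s\ge k.
\end{cases}$$
\end{Lemme}

\begin{proof}
The sequence $t_s:=\sigma_sx+\sigma_{s+1}y$ starts with $y$ and $\lambda y+x$,
satisfies $t_{s+2}=\lambda t_{s+1}-t_s$, and is nonnegative for $0\le s\le k-1$.
Therefore $\ell_s(y,\lambda y+x)=|t_s|$ for $0\le s\le k$. As $|t_{k-1}|=x$ and
$|t_k|=y$, the branch issued from $(x,y)$ begins again at index $k-1$.
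\end{proof}

\begin{Lemme}\label{bounded}
With $B:=1/\sin(\pi/k)$, we have $\ell_s(x,y)\le B(x+y)$ for all $s$.
\end{Lemme}

\begin{proof}
Let $Q(x,y):=x^2-\lambda xy+y^2=(y-\lambda x/2)^2+x^2/B^2$. For $x,y\ge0$,
$$Q(y,|\lambda y-x|)\le Q(y,\lambda y-x)=Q(x,y).$$
Hence $\ell_s^2/B^2\le Q(\ell_s,\ell_{s+1})\le Q(x,y)\le(x+y)^2$.
\end{proof}

This is an algebraic version of the shrinking circles of~\cite{JRR}, whose
radius is $B\sqrt Q$.

\section{Average of the leftmost branch}\label{Sec:average}

Vectors and matrices are indexed by $\N=\{0,1,2,\dots\}$, and inequalities between
vectors are understood coordinatewise. We write $\one$ for the column vector of
ones and $\delta_0$ for the row vector $(1,0,0,\dots)$.

\subsection{A recursive formula}
For $n\ge1$, let $w_n$ be the column vector with coordinates
$$w_n(s):=\E\bigl[\ell_s(g_n,g_{n+1})\bigr].$$
Thus $w_n(0)=m_n$, $w_n(1)=m_{n+1}$ and $w_1(s)=\ell_s(a,b)$. By
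Lemma~\ref{bounded},
\begin{equation}\label{wbound}
0\le w_n\le B(m_n+m_{n+1})\,\one.
\end{equation}
Define a nonnegative matrix $K$ by
$$(Kw)(s):=q\,w(s+1)+
\begin{cases}
p\,\sigma_sw(0)+p\,\sigma_{s+1}w(1)&\text{if }0\le s\le k-1,\\
p\,w(s-k+1)&\text{if }s\ge k.
\end{cases}$$
Each row and each column of $K$ has finitely many nonzero entries.

\begin{Prop}\label{recursion}
We have $w_{n+1}=Kw_n$ for all $n\ge1$. In particular,
$m_{n+1}=\delta_0K^nw_1$.
\end{Prop}

\begin{proof}
The sign which produces $g_{n+2}$ is independent of $(g_n,g_{n+1})$.
Apply~\eqref{minus} if it is $-$ and Lemma~\ref{plus} if it is $+$, then take
expectations.
\end{proof}

The row sums of $K$ are given by
\begin{equation}\label{rows}
K\one=\one+e,
\end{equation}
where $e(s):=p(\sigma_s+\sigma_{s+1}-1)$ for $1\le s\le k-2$ and $e(s):=0$
otherwise. The vector $e$ is nonnegative and finitely supported, and
$e(1)=p\lambda$.

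\subsection{Study of $K$}
For $z>0$, set
$$S(z):=\sum_{s=1}^{k-1}\sigma_sz^{s-1},\qquad
\gamma(z):=\frac qz+pz^{k-1},\qquad
D(z):=pS(z)\bigl(z+\gamma(z)\bigr)-\gamma(z),$$
and consider the row vector
$$\mu_z:=\bigl(1-pS(z),\ z,\ z^2,\ z^3,\ \dots\bigr).$$

\begin{Lemme}\label{eigen}
We have $\mu_zK=\gamma(z)\mu_z+D(z)\delta_0$. If $D(z)\le0$, all the coordinates
of $\mu_z$ are positive.
\end{Lemme}

\begin{proof}
We omit the argument $z$ and compute column by column:
\begin{align*}
(\mu K)(0)&=pzS=\gamma(1-pS)+D,\\
(\mu K)(1)&=(1-pS)+p(S-1)+pz^k=\gamma z,\\
(\mu K)(t)&=qz^{t-1}+pz^{t+k-1}=\gamma z^t\qquad(t\ge2).
\end{align*}
In the second line, the three terms come from row $0$, from rows $1$ to $k-1$,
and from row $k$. Finally, $D\le0$ implies $pS\le\gamma/(z+\gamma)<1$.
\end{proof}

\begin{Lemme}\label{root}
We have $D(1)=p/p_c-1$. If $p_c<p<1$, then $P_k$ has exactly one positive root
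$\alpha$, and $z:=q/\alpha$ satisfies $D(z)=0$ and $z<1$.
\end{Lemme}

\begin{proof}
The recurrence for $(\sigma_s)$ gives
\begin{equation}\label{S}
(1-\lambda z+z^2)\,S(z)=1+z^k.
\end{equation}
Hence $S(1)=1/(2p_c)$ and $D(1)=2pS(1)-1=p/p_c-1$.

Let $p_c<p<1$. The polynomial
$$zD(z)=pS(z)\,(q+z^2+pz^k)-q-pz^k$$
has constant term $-q^2<0$. Its other coefficients are nonnegative, because
$-pz^k$ cancels with the leading term of $pz^2S(z)$. Since $D(1)>0$, it has
exactly one positive zero, which is smaller than $1$. By~\eqref{S},
\begin{align*}
(1-\lambda z+z^2)\,zD(z)
&=-q^2+\lambda qz+(2p-1)z^2+\lambda pz^{k+1}+p^2z^{2k}\\
&=-q^{2-2k}z^{2k}P_k(q/z).
\end{align*}
As $1-\lambda z+z^2>0$, the positive roots of $P_k$ are the numbers $q/z$ with
$z>0$ and $D(z)=0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{Sec:proof}

\subsection{Case $p\le p_c$}
Take $\mu:=\mu_1$ and $\varepsilon:=1-p/p_c\ge0$. Since $\gamma(1)=1$,
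Lemmas~\ref{eigen} and~\ref{root} show that $\mu$ is positive and
$\mu K=\mu-\varepsilon\delta_0$. Proposition~\ref{recursion}, \eqref{wbound}
and~\eqref{rows} give
$$m_{n+1}\le B(a+b)\,\delta_0K^n\one
=B(a+b)\Bigl(1+\sum_{j=0}^{n-1}\delta_0K^je\Bigr).$$
We have $\mu(0)\,\delta_0K^j\le\mu K^j\le\mu$. Each term of the sum is therefore
at most $\mu e/\mu(0)$, which is finite, and $m_n=O(n)$. If $p<p_c$, then
$\varepsilon>0$ and
$$\varepsilon\sum_{j=0}^{n-1}\delta_0K^j=\mu-\mu K^n\le\mu.$$
The whole sum is then at most $\mu e/\varepsilon$, and $m_n=O(1)$.

\subsection{Case $p>p_c$}
If $p=1$, then $P_k(X)=X^{2k-2}(X^2-\lambda X-1)$ and
$m_{n+2}=\lambda m_{n+1}+m_n$. The characteristic roots are $\alpha>1$ and
$-1/\alpha$, and $m_n\ge b$ for $n\ge2$, so $m_{n+1}/m_n\to\alpha$.

Assume now that $p_c<p<1$. Take $z=q/\alpha<1$ as in Lemma~\ref{root}, and put
$$\mu:=\mu_z,\qquad
\gamma:=\gamma(z)=\alpha\left(1+\frac{pq^{k-1}}{\alpha^k}\right).$$
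The vector $\mu$ is positive and summable, and $\mu K=\gamma\mu$.
By~\eqref{rows},
$$\gamma\,\mu\one=\mu K\one=\mu\one+\mu e>\mu\one,$$
hence $\gamma>1$. It remains to show that $m_n/\gamma^n$ has a finite positive
limit.

We use the convergence theorem for Markov chains~\cite[Chapter XV]{F}:
\emph{if $\Pi$ is an irreducible aperiodic stochastic matrix on $\N$, there is a
number $\kappa\ge0$ such that $\Pi^n(t,0)\to\kappa$ for every $t$; moreover
$\kappa>0$ if and only if $\Pi$ is positive recurrent.} Since $\mu K=\gamma\mu$,
the matrix
$$\Pi(t,s):=\frac{\mu(s)K(s,t)}{\gamma\,\mu(t)}$$
is stochastic. It is irreducible because $K$ is: we have $K(s,s+1)>0$ for all
$s$, $K(s,s-k+1)>0$ for $s\ge k$, and $K(s,0)>0$ for $1\le s\le k-1$. It is
aperiodic because $K(1,1)=p\lambda>0$. As
$\mu(t)\Pi^n(t,0)=\gamma^{-n}\mu(0)K^n(0,t)$, Proposition~\ref{recursion} reads
\begin{equation}\label{formula}
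\frac{m_{n+1}}{\gamma^n}
=\frac1{\mu(0)}\sum_{t\ge0}\mu(t)\,\ell_t(a,b)\,\Pi^n(t,0).
\end{equation}
The numbers $\ell_t(a,b)$ are bounded and $\mu$ is summable, so the right-hand side
has a finite limit by dominated convergence. This limit is not zero,
since~\eqref{wbound} gives
$$0<\mu w_1=\frac{\mu w_{n+1}}{\gamma^n}
\le B\,(\mu\one)\,\frac{m_{n+1}+m_{n+2}}{\gamma^n}$$
for every $n$. Thus $m_{n+1}/m_n\to\gamma$, and Theorem~\ref{main} is proved.
\qed

\section{Behaviour at the critical value}\label{Sec:critical}

\begin{proof}[Proof of Corollary~\ref{critical}]
For $p=p_c$ we have $D(1)=0$, $\gamma(1)=1$ and $\mu_1=(1/2,1,1,\dots)$. The
construction of $\Pi$ and the derivation of~\eqref{formula} did not use the
summability of $\mu$, so they apply with $z=1$:
$$m_{n+1}=\ell_0\,\Pi^n(0,0)+2\sum_{t\ge1}\ell_t\,\Pi^n(t,0).$$
From a state $t\ge2$, the chain $\Pi$ moves by $-1$ with probability $q$ and by
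$k-1$ with probability $p$. Its mean step is then $kp_c-1$, which is negative
because $p_c=\sin^2(\pi/2k)<\pi^2/(4k^2)<1/k$. An irreducible chain on $\N$ with
bounded steps, whose mean step is a negative constant outside a finite set, is
positive recurrent by Foster's criterion~\cite[Chapter 5]{B}. Hence
$\Pi^n(t,0)\to\kappa>0$ for every $t$. We conclude by dominated convergence if
$\sum_t\ell_t<\infty$, and by Fatou's lemma otherwise.
\end{proof}

\section{Open questions}\label{Sec:open}

\subsection{Initial values in the critical case}
The authors of~\cite{JRR} expect $(m_n)$ to be bounded at $p=p_c$ for most pairs
$(a,b)$. Corollary~\ref{critical} turns this into the deterministic question of
the convergence of $\sum_s\ell_s(a,b)$, which we have not studied. Both behaviours
occur. For $k=3$, the pair $(1,1)$ has the periodic branch $1,1,0,1,1,0,\dots$,
while the pair $(1,\rho)$ with $\rho=(\sqrt5-1)/2$ has $\ell_s=\rho^s$.

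\subsection{Other values of $\lambda$}
Lemma~\ref{bounded} has an analogue for every $\lambda\in(0,2)$, with the same
proof. Lemma~\ref{plus}, on the other hand, depends on the equality $\sigma_k=0$,
which makes the first change of sign of $(t_s)$ happen at an index independent of
$x,y>0$. Is there, for other values of $\lambda<2$, a manageable family of
functions which can play the role of the $\ell_s$?

\end{document}
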